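# Holomorphic anomaly equations for regularized integrals in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved a holomorphic anomaly equation for regularized integrals on configuration spaces of elliptic curves. We prove an anomaly equation for every family of curves of genus $g\ge1$ and every smooth integrand with holomorphic poles along the diagonals. For meromorphic integrands it is a closed recursion in the number of points. In genus $g$ the integral is a tensor. We compute its symmetric part in closed form, as a polynomial in $(\operatorname{Im}\tau)^{-1}$ whose coefficients are averaged $A$-periods. The other components have anomaly terms that are absent in genus one. For every $g\ge3$ we show that these terms can destroy near-holomorphy, already for three points.

## 1. Known results and what is new

Li and Zhou [LZ1] defined regularized integrals on the configuration spaces of any compact Riemann surface. On $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, write $\langle\Psi\rangle$ for the regularized integral of a function $\Psi$ against the flat probability measure, and put $\mathbf Y=-\pi/\operatorname{Im}\tau$. The main theorem of [LZ2] states that, for almost-elliptic $\Psi$,
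$$
\partial_{\mathbf Y}\langle\Psi\rangle=\langle\partial_{\mathbf Y}\Psi\rangle-\sum_{a<b}\big\langle \operatorname{Res}_{z_a=z_b}\big((z_a-z_b)\Psi\big)\big\rangle. \tag{1}
$$
Theorem 1.2 of [LZ2] integrates (1) for elliptic $\Psi$. It uses the result of [LZ1] that the value at $\mathbf Y=0$ is the average of the ordered $A$-cycle integrals. The corresponding equation for these averages is due to Oberdieck and Pixton [OP, Theorem 7]. The contact terms were studied in physics by Dijkgraaf [D].

Later, Gui, Li and Tang [GLT] proved Dijkgraaf's master equation, again in genus one. Zhou [Z] described regularized integrals cohomologically on a fixed curve of any genus. Wang and Yan [WY] proved convergence and a gauge anomaly formula for Feynman integrals on a fixed Kähler manifold.

For the dependence on moduli in higher genus, the best result I know is that of D'Hoker, Hidding and Schlotterer [DHS]. They computed the antiholomorphic moduli derivatives for one family of integrands, the cyclic products of Szegő kernels. For the same family, [DS] exhibits a formal correspondence between surface integrals and $A$-periods.

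This paper treats all integrands, with poles of any order, in all genera $g\geq 1$.

* Theorem 1 is the anomaly equation. It contains (1).
* Theorem 2 turns it into a closed recursion with universal coefficients.
* Theorem 3 solves it for the symmetric part. This extends [LZ2, Theorem 1.2] and the averaging theorem of [LZ1] to every genus.
* Theorem 4 shows that the new terms cannot be omitted, and that the symmetry hypothesis in Theorem 3 is needed when $g\ge3$.

The genus-one theorems are not used in the proofs.

## 2. Statements

### Setting

Let $\mathcal C\to B$ be a holomorphic family of compact connected Riemann surfaces of genus $g\ge1$. Antiholomorphic derivatives on any base can be computed along discs, so we take $B$ to be a small disc with coordinate $t$. A fibre is denoted by $C$.

Fix a holomorphic section $p$ and a symplectic homology basis $A_I,B_I$. Let $\omega=(\omega_1,\dots,\omega_g)^T$ be the normalized differentials, $\tau$ the period matrix, and $w(z)=\int_p^z\omega$. For $\lambda=(\lambda^I)\in\mathbb C^g$ put
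$$
\mathbf Y=-\pi(\operatorname{Im}\tau)^{-1},\qquad \dot{\mathbf Y}=\partial_{\bar t}\mathbf Y,\qquad
\gamma_\lambda=\lambda^T\mathbf Y\bar\omega,\qquad u_\lambda=\lambda^T\mathbf Y(\bar w-w).
$$
For a smooth $(0,1)$-form $F$ on $C$, put $[F]=\frac1{2\pi i}\int_C\omega\wedge F\in\mathbb C^g$. The bilinear relations give $[\gamma_\lambda]=\lambda$. The $\gamma_\lambda$ are all the antiholomorphic 1-forms on $C$.

The function $u_\lambda$ has monodromy $0$ along $A_I$ and $2\pi i\lambda^I$ along $B_I$. These are constants, so $\bar\partial u_\lambda$ is single-valued on the total space $\mathcal C$. In local holomorphic coordinates $(z,t)$ write
$$
\bar\partial u_\lambda=h_\lambda\,d\bar z+\beta_\lambda\,d\bar t,\qquad
F_{\lambda\mu}=\beta_\lambda\gamma_\mu-\beta_\mu\gamma_\lambda .
$$
On fibres, $\gamma_\lambda=h_\lambda d\bar z$. Since $\bar\partial u_\lambda\wedge\bar\partial u_\mu=d\bar t\wedge F_{\lambda\mu}$, the form $F_{\lambda\mu}$ is a globally defined smooth $(0,1)$-form on each fibre.

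**Integrands.** Let $N$ be an ordered set of size $n\geq1$, and let $K$ be the relative canonical bundle. Let $\mathcal A_N$ be the space of sections of $K^{\boxtimes N}$ on the fibre power $\mathcal C^N$ that are locally of the form
$$
\Psi=\psi\prod_a dz_a,\qquad \psi=\phi\Big/\prod_{a<b}(z_a-z_b)^m,
$$
with $\phi$ smooth in $(z,t)$. Here the symbols $dz_a$ commute. Let $\mathcal M_N\subset\mathcal A_N$ be the subspace where $\phi$ is holomorphic.

Let $R_{ab}:\mathcal A_N\to\mathcal A_{N\setminus a}$ be the residue in $z_a$ at $z_b$, that is, the limit of $\frac1{2\pi i}\oint$ over shrinking circles. Near $z_a=z_b$, let $w_{ab}=\int_{z_b}^{z_a}\omega$ along a short path.

**Integrals.** For smooth $(0,1)$-forms $\gamma_a$ on $C$, the regularized integral is the iterated principal value
$$
\langle\Psi\mid(\gamma_a)_{a\in N}\rangle=\mathrm{p.v.}\!\int_{C}\cdots\,\mathrm{p.v.}\!\int_C\ \psi\prod_a\frac{dz_a\wedge\gamma_a(z_a)}{2\pi i}.
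$$
For $\boldsymbol\lambda=(\lambda_a)_{a\in N}$ with constant $\lambda_a\in\mathbb C^g$, we write $\langle\Psi\rangle_{\boldsymbol\lambda}$ when $\gamma_a=\gamma_{\lambda_a}$. We use three conventions.

* After residues are taken, each surviving variable keeps its $\lambda_a$.
* A superscript $b:F$ means that the form attached to $z_b$ is replaced by $F$.
* If all $\lambda_a$ equal $\lambda$, we write $\langle\Psi\rangle_\lambda$. By polarization, this is the symmetric part of the tensor $\langle\Psi\rangle_{\boldsymbol\lambda}$.

Abbreviate $h_a=h_{\lambda_a}$ and $\beta_a=\beta_{\lambda_a}$. Define $\langle D\Psi\rangle_{\boldsymbol\lambda}$ as the regularized integral of
$$
\Big(\partial_{\bar t}\psi\prod_a h_a(z_a)-\sum_a\beta_a(z_a)\,\partial_{\bar z_a}\psi\prod_{c\ne a}h_c(z_c)\Big)\prod_a\frac{dz_a\wedge d\bar z_a}{2\pi i}. \tag{2}
$$
The bracket is the coefficient of $d\bar t\wedge\bigwedge_a d\bar z_a$ in $\bar\partial\psi\wedge\bigwedge_a\bar\partial u_{\lambda_a}(z_a)$, so (2) is independent of coordinates. Where the $h_a$ do not vanish, $D$ is the $(0,1)$-lift of $\partial_{\bar t}$ that kills every $u_{\lambda_a}(z_a)$. The term $\langle D\Psi\rangle_{\boldsymbol\lambda}$ vanishes for $\Psi\in\mathcal M_N$.

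### The anomaly equation

**Theorem 1.** *For every $\Psi\in\mathcal A_N$,*
$$
\partial_{\bar t}\langle\Psi\rangle_{\boldsymbol\lambda}
=\langle D\Psi\rangle_{\boldsymbol\lambda}
-\sum_{a<b}\lambda_a^T\dot{\mathbf Y}\,\langle R_{ab}(w_{ab}\Psi)\rangle_{\boldsymbol\lambda}
+\sum_{a<b}\langle R_{ab}\Psi\rangle_{\boldsymbol\lambda}^{\,b:F_{\lambda_a\lambda_b}}. \tag{3}
$$
*The last sum vanishes if all $\lambda_a$ are equal.*

To recover (1), take $g=1$, $t=\tau$ and $\lambda_a=1$. Then $dz\wedge\gamma_1/2\pi i$ is the flat probability measure, and $w_{ab}=z_a-z_b$. The function $u_1=\mathbf Y(\bar z-z)$ is the function $\mathbf A$ of [LZ2]. An almost-elliptic function is a polynomial in $\mathbf Y$ and the $\mathbf A(z_a-z_b)$ with meromorphic coefficients, so $D\Psi=\dot{\mathbf Y}\,\partial_{\mathbf Y}\Psi$. Dividing (3) by $\dot{\mathbf Y}\neq0$ gives (1).

In higher genus $F_{\lambda\mu}$ need not be antiholomorphic, so the last sum in (3) involves integrals of a new type. They can be eliminated. For a smooth $(0,1)$-form $F$ on $C$, Serre duality gives a unique smooth function $GF$ with
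$$
\bar\partial\, GF=F-\gamma_{[F]},\qquad GF(p)=0.
$$
Starting from $F_{\lambda\mu}$, define
$$
F_{\lambda\mu\nu_1\dots\nu_r}=-\gamma_{\nu_r}\,GF_{\lambda\mu\nu_1\dots\nu_{r-1}},\qquad
\kappa(\lambda,\mu,\nu_1,\dots,\nu_r)=[F_{\lambda\mu\nu_1\dots\nu_r}]\in\mathbb C^g.
$$
The tensors $\kappa$ depend only on the marked pointed family, and not on the integrand. Iterating a Green operator in this way is the device behind [K] and the integration kernels used in [DHS].

**Theorem 2.** *For every $\Phi\in\mathcal M_N$,*
$$
\begin{aligned}
\partial_{\bar t}\langle\Phi\rangle_{\boldsymbol\lambda}
={}&-\sum_{a<b}\lambda_a^T\dot{\mathbf Y}\,\langle R_{ab}(w_{ab}\Phi)\rangle_{\boldsymbol\lambda}\\
&+\sum_{a<b}\ \sum_{r\ge0}\ \sum_{c_1,\dots,c_r}
\langle R_{c_rb}\cdots R_{c_1b}R_{ab}\Phi\rangle_{\boldsymbol\lambda}\Big|_{\lambda_b\to\kappa(\lambda_a,\lambda_b,\lambda_{c_1},\dots,\lambda_{c_r})}.
\end{aligned} \tag{4}
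$$
*Here $(c_1,\dots,c_r)$ runs over sequences of distinct elements of $N\setminus\{a,b\}$.*

Every integral on the right is of the same type as the one on the left, with fewer points.

### The solution for the symmetric part

Choose disjoint embedded annuli $S^1\times[0,1]\subset C$, one for each $I$, whose circles $A_I(s)$ represent $A_I$. For $\Phi\in\mathcal M_N$ and $\mathbf I\in\{1,\dots,g\}^N$ put
$$
P_{\mathbf I}(s)=\oint_{\prod_aA_{I_a}(s_a)}\Phi,\qquad
\lambda^{\mathbf I}=\prod_a\lambda^{I_a},\qquad
\langle\Phi\rangle^A_\lambda=\sum_{\mathbf I}\lambda^{\mathbf I}\int_{[0,1]^N}P_{\mathbf I}(s)\,ds.
$$
The period $P_{\mathbf I}(s)$ is defined when the $s_a$ are distinct. By Cauchy's theorem it depends only on their order. Thus $\langle\Phi\rangle_\lambda^A$ is the average of the ordered $A$-periods over the $n!$ orderings. It is holomorphic in $t$, being a period of a holomorphic relative top form over a compact cycle.

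On a fixed fibre, define
$$
S\Phi=\tfrac12\sum_{a\ne b}\lambda^T\mathbf Y\,R_{ab}(w_{ab}\Phi).
$$
This is a nilpotent operator on the direct sum of the spaces $\mathcal M_{N'}$ for $\emptyset\ne N'\subseteq N$. Both brackets extend linearly to this sum.

**Theorem 3.** *On any curve of genus $g\geq 1$, for every meromorphic $\Phi$ with poles only along the diagonals,*
$$
\langle\Phi\rangle_\lambda=\sum_{k=0}^{n-1}\frac{(-1)^k}{k!}\langle S^k\Phi\rangle^A_\lambda,
\qquad\text{equivalently}\qquad
\langle\Phi\rangle^A_\lambda=\langle e^{S}\Phi\rangle_\lambda. \tag{5}
$$
*Hence, in a holomorphic family, $\langle\Phi\rangle_\lambda$ is nearly holomorphic: it is a polynomial in the entries of $\mathbf Y$ with holomorphic coefficients. This polynomial has degree at most $n-1$ and constant term $\langle\Phi\rangle^A_\lambda$.*

For $g=1$ the second identity in (5) is [LZ2, Theorem 1.2].

The regularized integral depends only on $\Phi$ and the form $\gamma_\lambda$. Under a change of homology basis with $\tau'=(a\tau+b)(c\tau+d)^{-1}$, this form has the new coordinate $\lambda'=(c\tau+d)^{-T}\lambda$. So (5) gives the modular completion of the averaged $A$-periods, as a section of $\operatorname{Sym}^n$ of the Hodge bundle.

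### Sharpness

For an even theta characteristic $\delta$ without nonzero sections, let $\sigma_\delta$ be its Szegő kernel.

**Theorem 4.** *Let $C_0$ be a hyperelliptic curve of genus $g\ge3$. There are a deformation of $C_0$, such a characteristic $\delta$, and vectors $\lambda_1,\lambda_2,\lambda_3$ for which*
$$\Phi=\sigma_\delta(z_1,z_2)\,\sigma_\delta(z_2,z_3)\,\sigma_\delta(z_3,z_1)$$
*satisfies $\partial_{\bar t}\langle\Phi\rangle_{\boldsymbol\lambda}\ne0$ at $t=0$, although $\dot{\mathbf Y}(0)=0$. In particular, near $t=0$ the integral is not of the form $H(t,\mathbf Y)$ for any holomorphic function $H$.*

Three is the least possible number of points. For $n=1$ the integral is an $A$-period, hence holomorphic. For $n=2$ the residue theorem gives $R_{12}\Phi=0$. Then (3) shows that $\langle\Phi\rangle_{\boldsymbol\lambda}+\lambda_1^T\mathbf Y\langle R_{12}(w_{12}\Phi)\rangle_{\boldsymbol\lambda}$ is holomorphic. I do not decide whether near-holomorphy of the non-symmetric components can fail in genus two.

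## 3. Three rules

We use the following published facts, valid on every compact Riemann surface.

**(F1)** A principal value in one variable is independent of the local holomorphic coordinates used to excise discs. It preserves the class of smooth forms with holomorphic poles along the diagonals. The iterated integral is independent of the order of integration. For a fixed integrand, multiplying by a test function and integrating defines a distribution on $C^N$. See [LZ1, §2] and [Z, §2.2].

**(F2)** For a $(0,1)$-form $\gamma$ and a $(1,0)$-form $\alpha$ on $C$, smooth apart from holomorphic poles,
$$\mathrm{p.v.}\!\int_C\partial\gamma=0,\qquad \mathrm{p.v.}\!\int_C\bar\partial\alpha=-2\pi i\sum\operatorname{Res}\alpha.$$
See [LZ2, Proposition 2.1].

**Localization.** Any finite subset of a fibre lies in a chart $U\times B'$ of $\mathcal C$, where $U\subset\mathbb C$ is a disjoint union of discs and $B'\subset B$ is a smaller disc. By a partition of unity on $\mathcal C^N$, an identity that is linear in $\Psi$ need only be checked for $\Psi$ supported in $U_0^N\times B'$, with $U_0\subset U$ compact.

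Write $\psi=\phi/(z_a-z_b)^{m+1}$, where $\phi$ has poles only on the other diagonals. Taylor expansion gives
$$
R_{ab}\psi=\frac1{m!}\,\partial_{z_a}^m\phi\,\Big|_{z_a=z_b}. \tag{6}
$$

**Lemma 5.**

* **(R0)** *$R_{ab}$ kills multiples of $\bar z_a-\bar z_b$.*
* **(R1)** *If $\psi\,dz_a\wedge\gamma_{\lambda_a}(z_a)$ is replaced by $\partial_{\bar z_a}\psi\,dz_a\wedge d\bar z_a$ in the integral $\langle\Psi\rangle_{\boldsymbol\lambda}$, the result is $\sum_{b\ne a}\langle R_{ab}\Psi\rangle_{\boldsymbol\lambda}$.*
* **(R2)** *If $\gamma$ is antiholomorphic, then $\langle R_{ba}\Psi\rangle_{\boldsymbol\lambda}^{a:\gamma}=-\langle R_{ab}\Psi\rangle_{\boldsymbol\lambda}^{b:\gamma}$.*

*Proof.* (R0) follows from (6). For (R1), integrate $z_a$ first, and apply (F2) to $\partial_{\bar z_a}\psi\,dz_a\wedge d\bar z_a=-\bar\partial(\psi\,dz_a)$.

For (R2), localize and call the surviving variable $z$ in both terms. By (6),
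$$
R_{ab}\psi+R_{ba}\psi=\frac1{m!}\big(\partial_{z_a}^m-(-\partial_{z_b})^m\big)\phi\,\Big|_{z_a=z_b=z}.
$$
The operator is divisible by $\partial_{z_a}+\partial_{z_b}$. So the right side equals $\partial_z\phi_1$, where $\phi_1$ is compactly supported and smooth apart from holomorphic poles along the diagonals. Since $\partial\gamma=0$, we have $\partial_z\phi_1\,dz\wedge\gamma=\partial(\phi_1\gamma)$. Integrating $z$ first gives zero by (F2). ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Localize. In the chart, the functional
$$\phi\mapsto \mathrm{p.v.}\!\int\phi\prod_{a<b}(z_a-z_b)^{-m}\prod_a dz_a\wedge d\bar z_a$$
is a distribution that does not depend on $t$. We may therefore differentiate under the integral sign.

From $\bar\partial^2u_{\lambda_a}=0$ we get $\partial_{\bar t}h_a=\partial_{\bar z}\beta_a$. Hence $\partial_{\bar t}\big(\psi\prod_ah_a(z_a)\big)$ is the bracket in (2) plus
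$$
\sum_a\partial_{\bar z_a}\big(\beta_a(z_a)\psi\big)\prod_{c\ne a}h_c(z_c).
$$
By (R1),
$$
\partial_{\bar t}\langle\Psi\rangle_{\boldsymbol\lambda}=\langle D\Psi\rangle_{\boldsymbol\lambda}+\sum_{a\ne b}\langle R_{ab}(\beta_a(z_a)\Psi)\rangle_{\boldsymbol\lambda}.
$$
Fix $a<b$. By (R2), the term indexed by $(b,a)$ is
$$
-\langle R_{ab}(\beta_b(z_b)\Psi)\rangle_{\boldsymbol\lambda}^{b:\gamma_{\lambda_a}}
=-\langle R_{ab}\Psi\rangle_{\boldsymbol\lambda}^{b:\beta_b\gamma_{\lambda_a}}.
$$
Adding the term indexed by $(a,b)$ gives
$$
\big\langle R_{ab}\big((\beta_a(z_a)-\beta_a(z_b))\Psi\big)\big\rangle_{\boldsymbol\lambda}
+\langle R_{ab}\Psi\rangle_{\boldsymbol\lambda}^{b:F_{\lambda_a\lambda_b}}.
$$
Since $w$ is holomorphic in $(z,t)$,
$$
\beta_a=\partial_{\bar t}u_{\lambda_a}=-\lambda_a^T\dot{\mathbf Y}w+\partial_{\bar t}(\lambda_a^T\mathbf Y\bar w).
$$
The last summand is antiholomorphic in $z$. By (R0), we may replace $\beta_a(z_a)-\beta_a(z_b)$ under $R_{ab}$ by $-\lambda_a^T\dot{\mathbf Y}w_{ab}$. This proves (3). The last assertion holds because $F_{\lambda\lambda}=0$. ∎

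**Proof of Theorem 2.** Let $\Xi\in\mathcal M_{N'}$, let $b\in N'$, and let $F$ be a smooth $(0,1)$-form on $C$. Write $F=\gamma_{[F]}+\bar\partial GF$. Apply (R1) in $z_b$ to $GF(z_b)\,\Xi$, and then apply (R2). This gives
$$
\begin{aligned}
\langle\Xi\rangle_{\boldsymbol\lambda}^{b:F}
&=\langle\Xi\rangle_{\boldsymbol\lambda}^{b:\gamma_{[F]}}+\sum_{c\in N'\setminus b}\langle R_{bc}(GF(z_b)\,\Xi)\rangle_{\boldsymbol\lambda}\\
&=\langle\Xi\rangle_{\boldsymbol\lambda}^{b:\gamma_{[F]}}+\sum_{c\in N'\setminus b}\langle R_{cb}\Xi\rangle_{\boldsymbol\lambda}^{\,b:\,-\gamma_{\lambda_c}GF}.
\end{aligned}
$$
Each $R_{cb}\Xi$ is meromorphic and has one variable fewer, so iteration of this identity terminates. Starting from $\Xi=R_{ab}\Phi$ and $F=F_{\lambda_a\lambda_b}$, it turns the last sum of (3) into the last sum of (4). Finally, $\langle D\Phi\rangle_{\boldsymbol\lambda}=0$. ∎

## 5. Proof of Theorem 3

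We push the integrand forward to a real torus. The resulting distribution splits into locally homogeneous pieces, and their total masses are the terms of (5).

### Distributions on a torus

Let $\mathbb T=\mathbb R/\mathbb Z$. Use coordinates $v_a$ on $\mathbb T^N$, and write $\partial_a=\partial/\partial v_a$. A *box at $q\in\mathbb T^N$* is a cube $\{v:|v_a-q_a|<\varepsilon\text{ for all }a\}$, with $\varepsilon<1/4$, that meets only those diagonals $v_a=v_b$ which contain $q$. On such a box put
$$E_q=\sum_a(v_a-q_a)\partial_a.$$
A distribution $T$ on $\mathbb T^N$ has *weight $k$* if $E_qT=-kT$ on every box at every $q$. Equivalently, $T\big((E_q+n-k)\rho\big)=0$ for every test function $\rho$ supported in such a box.

For $a\ne b$ and $j\geq0$, put $\iota_{ab}^j\rho=(\partial_a^j\rho)|_{v_a=v_b}$. This is a function on $\mathbb T^{N\setminus a}$.

**Lemma 6.**

1. *A bounded function that is locally constant off the diagonals has weight $0$.*
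2. *If $T$ has weight $k$ on $\mathbb T^{N\setminus a}$, then $T\circ\iota_{ab}^j$ has weight $k+j+1$ on $\mathbb T^N$.*
3. *A distribution of weight $0$ supported on the diagonals is zero.*

*Proof.* (1) On a box at $q$, the function is constant on cones with vertex $q$. It is therefore invariant under dilations about $q$.

(2) If $q_a\ne q_b$, the distribution vanishes on boxes at $q$. If $q_a=q_b$, a box at $q$ restricts to a box at the point $q'$ obtained by omitting $q_a$. We have $\iota_{ab}^jE_q=(E_{q'}+j)\iota_{ab}^j$, and hence
$$
\iota_{ab}^j\big(E_q+n-(k+j+1)\big)=\big(E_{q'}+(n-1)-k\big)\iota_{ab}^j.
$$
This proves the claim.

(3) Suppose $T\ne0$. Choose $q$ in its support with the largest possible number of distinct coordinates. Let $L$ be the intersection of the diagonals through $q$. It has codimension $c\ge1$. By the choice of $q$, the support of $T$ near $q$ lies in $L$.

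For $q'\in L$ close to $q$, there is a box at $q'$ containing a fixed neighbourhood of $q$. On that neighbourhood $T$ is killed by $E_q-E_{q'}=\sum_a(q_a'-q_a)\partial_a$. So $T$ is invariant under translations along $L$ near $q$.

Thus, near $q$, $T$ is a finite linear combination, with constant coefficients, of normal derivatives of the delta distribution of $L$. On the derivatives of order $j$, the operator $E_q$ acts by $-(c+j)\ne0$. Since $E_qT=0$, the distribution vanishes near $q$. This is a contradiction. ∎

### The pushforward

Both sides of (5) are polynomials in $\lambda$, so we may assume $\lambda\in\mathbb Z^g$. Then $f=u_\lambda/2\pi i$ is real with integer monodromy, and defines a smooth map $f:C\to\mathbb T$. We also write $f$ for the product map $C^N\to\mathbb T^N$.

Put $\xi_{ab}=\lambda^T\mathbf Yw_{ab}$. Then
$$
2\pi i\,\bar\partial f=\gamma_\lambda,\qquad 2\pi i\,\big(f(z_a)-f(z_b)\big)=\bar\xi_{ab}-\xi_{ab}\quad\text{near }z_a=z_b. \tag{7}
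$$
By (F1), the formula
$$T_\Phi(\rho)=\langle(\rho\circ f)\,\Phi\rangle_\lambda$$
defines a distribution on $\mathbb T^N$. It satisfies $T_\Phi(1)=\langle\Phi\rangle_\lambda$. By (7) and (R1),
$$
T_\Phi(\partial_a\rho)=2\pi i\sum_{b\ne a}\big\langle R_{ab}\big((\rho\circ f)\Phi\big)\big\rangle_\lambda. \tag{8}
$$
In particular, $T_\Phi$ is locally constant off the diagonals.

**Step 1: the part off the diagonals.** Define
$$
T^0_\Phi(\rho)=\sum_{\mathbf I}\lambda^{\mathbf I}\int_{[0,1]^N}\rho\big((\lambda^{I_a}s_a)_a\big)\,P_{\mathbf I}(s)\,ds.
$$
Only terms with all $\lambda^{I_a}\ne0$ contribute, so $T^0_\Phi$ has a bounded density. Clearly $T^0_\Phi(1)=\langle\Phi\rangle^A_\lambda$. We claim that $T_\Phi=T^0_\Phi$ off the diagonals.

Let $\rho$ be supported off the diagonals, and write $\Phi=\psi\prod_a dz_a$. For any smooth map $f':C\to\mathbb T$, the function $\rho\circ f'$ vanishes near the diagonals of $C^N$. So
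$$
J(f')=\int_{C^N}(\rho\circ f')\,\psi\prod_a\big(dz_a\wedge df'(z_a)\big)
$$
is an ordinary integral. By (7), $J(f)=T_\Phi(\rho)$.

Up to a sign depending only on $n$, we have $J(f')=\int\Phi\wedge f'^*(\rho\,dv)$. Here $\Phi$ is regarded as a closed $n$-form on the configuration space $\operatorname{Conf}_N(C)$. A homotopy of maps $C\to\mathbb T$ pulls $\rho\,dv$ back to a closed form with compact support in $[0,1]\times\operatorname{Conf}_N(C)$. By Stokes' theorem, $J(f')$ depends only on the homotopy class of $f'$, that is, on the periods of $df'$.

Choose the direction of $s$ in each annulus so that the direction of $A_I$, followed by $\partial_s$, is positively oriented. This choice does not affect $\langle\Phi\rangle^A_\lambda$. Let $\chi$ be a smooth increasing bijection of $[0,1]$ whose derivatives all vanish at the endpoints. Define $f'=\lambda^I\chi(s)$ on the $I$-th annulus and $f'=0$ elsewhere.

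Then $df'$ has $A$-periods $0$ and $B$-periods $\lambda^I$, as $df$ does. Integrate over the circles first, and then substitute $\chi(s_a)$ for $s_a$. This substitution preserves the order of the $s_a$, so $J(f')=T^0_\Phi(\rho)$. The claim follows.

Consequently the density of $T^0_\Phi$ is locally constant off the diagonals. By Lemma 6(1), $T^0_\Phi$ has weight $0$.

**Step 2: the Euler operator produces the contact term.** Let $\rho$ be supported in a box at $q$. By (8),
$$
\begin{aligned}
(E_qT_\Phi)(\rho)&=-\sum_aT_\Phi\big(\partial_a((v_a-q_a)\rho)\big)\\
&=-2\pi i\sum_{a\ne b}\Big\langle R_{ab}\Big(\big(((v_a-q_a)\rho)\circ f\big)\,\Phi\Big)\Big\rangle_\lambda .
\end{aligned}
$$
If $q_a\ne q_b$, then $\rho\circ f$ vanishes near $z_a=z_b$, and the pair contributes nothing. If $q_a=q_b$, we combine the terms $(a,b)$ and $(b,a)$ by (R2). This replaces $v_a-q_a$ by $\frac12(v_a-v_b)$. By (7) and (R0),
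$$
(E_qT_\Phi)(\rho)=\frac12\sum_{a\ne b}\big\langle R_{ab}\big(\xi_{ab}\,(\rho\circ f)\,\Phi\big)\big\rangle_\lambda.
$$
Expand $\rho$ in powers of $v_a-v_b$ by Taylor's formula. Under $R_{ab}$, each factor $f(z_a)-f(z_b)$ may be replaced by $-\xi_{ab}/2\pi i$. A remainder of sufficiently high order then has no pole at $z_a=z_b$, and so no residue. We obtain the finite sum
$$
E_qT_\Phi=\frac12\sum_{a\ne b}\sum_{j\ge0}\frac{(-2\pi i)^{-j}}{j!}\;T_{R_{ab}(\xi_{ab}^{j+1}\Phi)}\circ\iota_{ab}^j. \tag{9}
$$
This holds on every box at $q$, and the right side does not depend on $q$.

**Step 3: decomposition by weight.** For $k\ge1$ define, recursively in $n$,
$$
T^k_\Phi=-\frac1{2k}\sum_{a\ne b}\sum_{j=0}^{k-1}\frac{(-2\pi i)^{-j}}{j!}\;T^{\,k-1-j}_{R_{ab}(\xi_{ab}^{j+1}\Phi)}\circ\iota_{ab}^j. \tag{10}
$$
These distributions are linear in $\Phi$ and supported on the diagonals. For a given $\Phi$, only finitely many are nonzero. By Step 1, Lemma 6(2) and induction, $T_\Phi^k$ has weight $k$.

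We prove by induction on $n$ that
$$
T_\Phi=\sum_{k\ge0}T^k_\Phi. \tag{11}
$$
For $n=1$ there are no diagonals, and (11) is Step 1. For $n>1$, insert the induction hypothesis into (9). This gives $E_qT_\Phi=-\sum_kk\,T^k_\Phi$ on every box. Hence $T_\Phi-\sum_{k\geq 0}T^k_\Phi$ has weight $0$. By Step 1 it is supported on the diagonals, so it vanishes by Lemma 6(3).

Now evaluate (10) on $\rho=1$. Only the terms with $j=0$ survive, so $T^k_\Phi(1)=-\frac1kT^{k-1}_{S\Phi}(1)$. Iterating,
$$
T^k_\Phi(1)=\frac{(-1)^k}{k!}\,T^0_{S^k\Phi}(1)=\frac{(-1)^k}{k!}\langle S^k\Phi\rangle^A_\lambda.
$$
Since $S^n\Phi=0$, (11) gives the first identity in (5). Applying it to $e^S\Phi$ gives the second.

Finally, $S$ is linear in $\mathbf Y$, and the operators $R_{ab}(w_{ab}\,\cdot)$ preserve holomorphic dependence on $t$. This proves the remaining assertions. ∎

## 6. Proof of Theorem 4

We differentiate in a direction normal to the hyperelliptic locus. This idea comes from Harris's work on harmonic volumes [H]. In such a direction, the $F_{\lambda\mu}$ are conjugates of the adjoint forms of Collino and Pirola [CP]. We compute everything directly.

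Write $C_0$ as $y^2=\prod_{j=0}^{2g+1}(x-e_j)$ with $e_0=0$. Let $o$ be the point $x=0$, with local coordinate $\zeta=\sqrt x$. The forms $\varphi_j=x^jdx/y$, for $0\le j<g$, are a basis of the holomorphic differentials.

For a holomorphic differential $\alpha$, the function $\alpha/d\zeta$ is even in $\zeta$. Let $\ell(\alpha)$ be its value at $o$. Then $\ell(\varphi_0)\ne0$ and $\ell(\varphi_1)=\ell(\varphi_2)=0$.

**The deformation.** Remove a small disc around $o$, and glue in a disc with coordinate $\zeta'=\zeta+t\zeta^{-2}$. This gives a holomorphic family. Near each point of $C_0\setminus\{o\}$, a local coordinate of $C_0$ together with $t$ is a coordinate system on the total space. We use these coordinates. Let $p$ be the constant section at a point over $x=\infty$.

Near $o$, the function $w$ is holomorphic in $(\zeta',t)$. By the chain rule, $\partial_tw|_{t=0}$ has principal part $\ell(\omega)\zeta^{-2}$ at $o$, and it has no other pole. So the differential of $\partial_tw|_{t=0}-\ell(\omega)/x$ is holomorphic. Its $A$-periods vanish, so it is zero. Evaluating at $p$ gives
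$$
\partial_tw|_{t=0}=\ell(\omega)/x.
$$
This function is single-valued. Hence $\partial_t\tau(0)=0$, and so $\dot{\mathbf Y}(0)=0$. It also follows that, at $t=0$,
$$\gamma_\lambda=\bar\alpha\quad\Longrightarrow\quad\beta_\lambda=\overline{\ell(\alpha)/x}.$$

Choose $\lambda_1,\lambda_2,\lambda_3$ so that, at $t=0$,
$$\gamma_{\lambda_1}=\overline{\varphi_0/\ell(\varphi_0)},\qquad\gamma_{\lambda_2}=\bar\varphi_1,\qquad\gamma_{\lambda_3}=\bar\varphi_2.$$
Then $\beta_1=1/\bar x$ and $\beta_2=\beta_3=0$. Therefore
$$
F_{\lambda_1\lambda_2}=\bar\varphi_0,\qquad F_{\lambda_1\lambda_3}=\bar\varphi_1,\qquad F_{\lambda_2\lambda_3}=0
$$
on $C_0\setminus\{o\}$, and by continuity on all of $C_0$.

**The anomaly.** The Szegő kernel is antisymmetric and holomorphic in the moduli. Its only singularity is the simple pole $\sigma_\delta(z,z')\sim(z-z')^{-1}$; see [F, Chapters I–II]. Hence $\Phi\in\mathcal M_{\{1,2,3\}}$, and
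$$R_{12}\Phi=-\sigma_\delta(z_2,z_3)^2,\qquad R_{13}\Phi=\sigma_\delta(z_2,z_3)^2.$$
Theorem 1 gives
$$
\partial_{\bar t}\langle\Phi\rangle_{\boldsymbol\lambda}\big|_{t=0}=\Lambda(\sigma_\delta^2),\qquad\text{where}\quad
\Lambda(\Xi)=\langle\Xi\mid\bar\varphi_1,\bar\varphi_1\rangle-\langle\Xi\mid\bar\varphi_0,\bar\varphi_2\rangle.
$$
The functional $\Lambda$ is nonzero on symmetric holomorphic bidifferentials. Indeed, $\Lambda(\alpha\boxtimes\alpha)\ne0$ when $\alpha$ is $L^2$-orthogonal to $\varphi_0$ but not to $\varphi_1$. It therefore suffices to show that the differences $\sigma_\delta^2-\sigma_{\delta'}^2$ span all symmetric holomorphic bidifferentials.

**The span.** Each factorization $y^2=P(x)Q(x)$ into monic polynomials of degree $g+1$ gives an even characteristic $\delta$ without nonzero sections. By [F, Chapter I],
$$
\sigma_\delta^2=\frac{2y_1y_2+P(x_1)Q(x_2)+Q(x_1)P(x_2)}{4y_1y_2\,(x_1-x_2)^2}\,dx_1dx_2.
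$$
Write $P=(x-e)P_0$ and $Q=(x-e')Q_0$. Let $\delta'$ be obtained by exchanging $e$ and $e'$. Then
$$
\sigma_\delta^2-\sigma_{\delta'}^2=\frac{e-e'}4\cdot\frac{P_0(x_1)Q_0(x_2)-Q_0(x_1)P_0(x_2)}{x_1-x_2}\cdot\frac{dx_1dx_2}{y_1y_2}.
$$
Here $P_0$ and $Q_0$ can be the monic polynomials of any two disjoint sets of $g$ branch points.

By Lagrange interpolation, for fixed $P_0$ the possible $Q_0$ span all polynomials of degree at most $g$. The possible $P_0$ span this space too. So the numerators span all antisymmetric polynomials of degree at most $g$ in each variable. After division by $x_1-x_2$, they span all symmetric polynomials of degree at most $g-1$ in each variable. These give all symmetric holomorphic bidifferentials.

Hence $\Lambda(\sigma_\delta^2)\ne0$ for some $\delta$. Finally, for holomorphic $H$, the chain rule gives $\partial_{\bar t}H(t,\mathbf Y)=0$ wherever $\dot{\mathbf Y}=0$. This proves the last assertion. ∎
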